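\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Failure of finite soliton resolution for the subquadratic generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The soliton resolution conjecture predicts that a generic localized solution of a generalized Korteweg--de Vries equation splits into finitely many solitons and decaying radiation. We show that this is false for $\partial_tu+\partial_x(\partial_x^2u+|u|^p)=0$ for every $1<p<2$. If a solution with Schwartz data is a finite sum of separating solitons up to an error tending to zero in $L^\infty$, then it carries no radiation at all. The data for which this can happen form a meager set, and they avoid an explicit open set that contains all nonzero data of nonpositive mean. In particular, no nonzero solution with Schwartz data decays. We assume neither smallness nor a rate of convergence. The proof follows the integral of the solution over a right half-line, which the radiation forces to grow without bound. Its main tool is a coercivity estimate for the energy flux, valid for solutions of any size.
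\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\partial_tu+\partial_x\bigl(\partial_x^2u+F(u)\bigr)=0,\qquad F(u)=|u|^p,\qquad 1<p<2.
\end{equation}
The endpoint $p=2$ is the KdV equation. For $p=3/2$ and positive $u$, \eqref{gkdv} is Schamel's model for ion acoustic waves with trapped electrons \cite{Sch}. The formally conserved quantities are the area $\int u$, the mass $\int u^2$, and the energy
\[
E(u)=\int e(u)\,dx,\qquad e(u)=\tfrac12u_x^2-G(u),\qquad G(u)=\frac{u|u|^p}{p+1}.
\]
For each $c>0$ there is a soliton $Q_c(x-ct)$, where $Q_c(x)=c^{1/(p-1)}Q(\sqrt c\,x)$ and $Q$ is the positive, even, decaying solution of $Q''+Q^p=Q$. According to the soliton resolution conjecture, generic localized data should evolve into finitely many solitons and a radiation term whose amplitude tends to zero; see \cite{So,Tao09} for general discussions.

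\subsection{Known results}

The conjecture is modeled on integrable equations. For KdV, Eckhaus and Schuur \cite{ES} proved that finitely many solitons emerge from rapidly decaying data; see also \cite{GT}. Gassot, G\'erard and Miller \cite{GGM} proved resolution into finitely many solitons for localized solutions of the Benjamin--Ono equation. Infinite trains of solitons occur in these models only for slowly decaying data; see \cite{GG} and the discussion in \cite{IKT}.

Most results that do not use integrability are perturbative. Small localized solutions decay when the power exceeds $3$ \cite{HN}. Asymptotic stability of solitons, and of well-separated sums of solitons, was proved by Pego and Weinstein \cite{PW}, Mizumachi \cite{Mi01}, Martel and Merle \cite{MM}, and Martel, Merle and Tsai \cite{MMT}. Near one soliton, the radiation has been described on the whole line for the quartic equation \cite{Tao07} and the cubic equation \cite{GPR}. In the other direction, counterexamples to strong forms of the conjecture were recently constructed for the mass-critical gKdV equation \cite{Crit} and the energy-critical wave equation \cite{CHS}.

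For low powers it has long been known that solutions need not be asymptotic to linear waves \cite{Ra}. This does not conflict with soliton resolution, since the radiation of KdV is not asymptotically linear either. Below the quadratic power, local well-posedness for classes of non-vanishing data is proved in \cite{LMP,FRRSY}, and \cite{FRRSY} also studies the splitting into solitons and radiation numerically. We know of no earlier result that decides the conjecture for generic localized data for a non-integrable subcritical power.

\subsection{Main results}

By a \emph{solution} we mean a distributional solution $u\in L^\infty([0,\infty);H^1)\cap C([0,\infty);L^2)$ such that, for each $T<\infty$,
\begin{equation}\label{class}
\int_0^T\!\!\int_y^{y+1}u_{xx}^2\,dx\,dt\quad\text{is bounded in $y$ and tends to $0$ as $y\to+\infty$.}
\end{equation}
Every Schwartz datum has a solution (Lemma \ref{exist}). Our results apply to all solutions, so uniqueness is not needed.

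We say that $u$ \emph{resolves} if there are $N\ge0$, speeds $c_1,\dots,c_N>0$, and positions $x_j(t)$ with $x_j(t)-x_{j+1}(t)\to\infty$, such that
\begin{equation}\label{res}
\lim_{t\to\infty}\Bigl\|u(t)-\sum_{j=1}^NQ_{c_j}(\cdot-x_j(t))\Bigr\|_{L^\infty}=0.
\end{equation}
The speeds may coincide, and the remainder is not required to scatter in any sense.

\begin{theorem}\label{main}
Let $1<p<2$, and let $u$ be a solution of \eqref{gkdv} with Schwartz data $u_0$. If $u$ resolves, then it is a pure multi-soliton. That is, $c_1>\dots>c_N$, and for some constants $x_j^0$,
\begin{equation}\label{pure}
\lim_{t\to\infty}\Bigl\|u(t)-\sum_{j=1}^NQ_{c_j}(\cdot-c_jt-x_j^0)\Bigr\|_{L^1\cap L^2}=0.
\end{equation}
Moreover, $e^{-bx}u_0\in L^2$ for some $b>0$, and
\begin{equation}\label{sums}
\int u_0=\sum_{j=1}^N\int Q_{c_j},\qquad \int u_0^2=\sum_{j=1}^N\int Q_{c_j}^2.
\end{equation}
\end{theorem}

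It follows that resolution is exceptional.

\begin{corollary}\label{cor}
Let $1<p<2$, $\gamma=\frac{5-p}{3-p}$, and $K_p=(\int Q)^{-\gamma}\int Q^2$.
\begin{enumerate}
\item The data having a solution that resolves form a meager subset of the Schwartz space.
\item If $u_0$ is Schwartz and $\int u_0^2>K_p\bigl(\int u_0\bigr)_+^\gamma$, then no solution with data $u_0$ resolves. This covers every $u_0\ne0$ with $\int u_0\le0$, and all sufficiently small nonzero multiples of any given $u_0\neq0$.
\item No solution with nonzero Schwartz data tends to zero in $L^\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sets $\{u_0:\|e^{-x/n}u_0\|_{L^2}\le n\}$, $n\ge1$, are closed and nowhere dense in the Schwartz space, which gives (1). By scaling, $\int Q_c^2=K_p(\int Q_c)^\gamma$. Hence \eqref{sums} implies $\int u_0^2\le K_p(\int u_0)_+^\gamma$. Since $\gamma>2$, this gives (2). Part (3) is the case $N=0$.
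\end{proof}

\begin{rmk}
The upper bound on $p$ is natural. For $p=2$, any nonnegative Schwartz function $-u_0$ is a Schr\"odinger potential without bound states, and the corresponding KdV solution consists of radiation only.
\end{rmk}

\begin{rmk}
We do not identify the asymptotic state of the solutions in Corollary \ref{cor}. If the conjecture is amended to allow countably many solitons, and if it holds in that form, then generic Schwartz data produce infinitely many. We expect this to be the case, but we do not rule out other non-decaying structures.
\end{rmk}

\subsection{Main difficulties}

The flux of area in \eqref{gkdv} is $u_{xx}+|u|^p$, so on average area moves to the right, even inside radiation that moves to the left. A wave train of unit mass and amplitude $A$ has length about $A^{-2}$. As it passes a point, it pushes an area of about $A^{p-2}$ across that point. For $p<2$ this is unbounded as $A\to0$, whereas finitely many solitons hold a bounded area.

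There are two obstacles to making this a proof. First, \eqref{res} comes with no rate. It allows the excess area to be stored in a low and wide bump that drifts to the right while it flattens. The usual monotonicity of the mass only confines such a bump to $x\le o(t)$, and we need to confine it to $x\ll t^{1/p}$.

Second, the solitons might shed radiation for all time and feed it into the region behind them. We have to deduce a fast rate of convergence from \eqref{res}, although the speeds may be equal, the remainder is large in $H^1$, and $F$ is not $C^2$.

\subsection{Plan of the proof}

\subsubsection{Step 1: The sign of the energy flux}
Linear waves have positive energy and move left. Solitons have negative energy and move right. In both cases the energy flows to the left. We prove that this is true of every solution, up to an error determined by the width of the cutoff. The underlying inequality is
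\[
\int 3u_{xx}^2+4|u|^pu_{xx}+|u|^{2p}\gtrsim\int u_{xx}^2+|u|^{2p}.
\]
The integrand on the left is indefinite, and we make it positive by adding an explicit total derivative.

\subsubsection{Step 2: Rapid convergence near the solitons}
We combine the linear theory of \cite{PW} with Kato's weighted mass identity \cite{Ka}, working from the leading soliton backwards. This bounds the remainder near the solitons in terms of their mutual interaction. Solitons of equal speed repel, which shows that the speeds are distinct. The remainder then decays faster than any power in the soliton region. The use of polynomial weights is close to \cite{Mi01}, and the repulsion of nearly equal solitons was studied in \cite{Mi03}.

\subsubsection{Step 3: The area of the radiation}
By Step 1, if the remainder ever had significantly negative energy on a right half-line, it could not decay. Its energy there is therefore almost nonnegative, and this prevents its mass from moving right. The area is then confined, and a blow-up argument in the style of the test function method \cite{MP} bounds the time integral of the flux $|u|^p$. For $p<2$, this leaves no room for any mass to escape to the left.

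\subsection{On the form of the nonlinearity}
The evenness of $F$ gives the sign of both fluxes, so our argument says nothing about $|u|^{p-1}u$. The decisive use of $p<2$ is the inequality $u^2\le\|u\|_{L^\infty}^{2-p}F(u)$ in Section \ref{s:end}.

\subsection{Organization of the paper}
Section \ref{s:pre} records the local conservation laws. Section \ref{s:lin} treats the flow linearized at a soliton, and Section \ref{s:flux} carries out Step 1. Section \ref{s:red} reduces Theorem \ref{main} to two propositions. These correspond to Steps 2 and 3 and are proved in Sections \ref{s:sol} and \ref{s:rad}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and basic inequalities}
We write $\ip fg=\int fg\,dx$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $p$ and on the solution. For $S>0$ and $z,z'\in\R$, homogeneity gives
\begin{equation}\label{elem}
\begin{gathered}
0\le F(S+z)-F(S)-F'(S)z\lesssim S^{p-2}z^2,\qquad |F'(z)-F'(z')|\lesssim|z-z'|^{p-1},\\
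|F(S+z)-F(S)-F(z)|\lesssim|Sz|^{p/2}.
\end{gathered}
\end{equation}

Let $\Theta(s)=(1+e^{-s})^{-1}$, so that $0<\Theta'\le\Theta$ and $|\Theta''|,|\Theta'''|\le\Theta'$. For $0<\nu\le1$, $A\ge0$ and $T\ge1$, set
\begin{equation}\label{varpi}
\varpi(\xi)=\Theta(\nu\xi)+\int_1^T\Theta(\nu(\xi-s))\,As^{A-1}\,ds.
\end{equation}
Then $0<\varpi'\le\nu\varpi$, $|\varpi''|\le\nu\varpi'$ and $|\varpi'''|\le\nu^2\varpi'$. For $\xi\ge0$ we have $\varpi(\xi)\sim\min(1+\xi,T)^A$, uniformly in $T$.

\subsection{Local conservation laws}
For a smooth weight $\chi(t,x)$, a solution satisfies
\begin{align}
\frac d{dt}\int\chi u&=\int\chi_xF(u)+(\chi_t+\chi_{xxx})u,\label{I}\\
\frac d{dt}\int\chi u^2&=\int\chi_x\bigl(2pG(u)-3u_x^2\bigr)+(\chi_t+\chi_{xxx})u^2,\label{M}\\
\frac d{dt}\int\chi e(u)&=\int-\tfrac12\chi_x\,\mathcal J+\tfrac12\chi_{xxx}u_x^2+\chi_te(u),\label{E}
\end{align}
in time-integrated form, where
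\[
\mathcal J=3u_{xx}^2+4F(u)u_{xx}+F(u)^2-2\bigl(F(u)u_x\bigr)_x.
\]

To justify these, first let $\chi$ have compact support. The spatial mollification $u^\epsilon$ solves \eqref{gkdv} with an error $\partial_x(F(u)^\epsilon-F(u^\epsilon))$. This tends to zero in $L^2_{t,\mathrm{loc}}L^2_x$ because $F\in C^1$, and $u^\epsilon\to u$ in $L^2_{t,\mathrm{loc}}H^2_{\mathrm{loc}}$. The identities follow in the limit. By truncation, \eqref{M} extends to bounded weights with bounded derivatives, and for this \eqref{class} is not needed. In particular, the mass is conserved. Using \eqref{class}, the identity \eqref{E} extends to weights $\Theta((x-x_0)/\ell(t))$.

Let $\Lambda=1+2\|u\|_{L^\infty_{t,x}}^{p-1}$. By \eqref{M}, $\int\varpi(x-\Lambda t)u^2$ is nonincreasing. Letting $T\to\infty$ in \eqref{varpi}, we obtain for Schwartz data
\begin{equation}\label{right}
\sup_{t\ge0}\int(x-\Lambda t)_+^Au^2\,dx<\infty\qquad\text{for every }A.
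\end{equation}
So \eqref{I} also holds for $\chi=\Theta(x/R)$, and \eqref{M} holds for weights of linear growth at $+\infty$.

\begin{lemma}\label{exist}
For every real Schwartz function $u_0$ there is a solution with data $u_0$.
\end{lemma}

\begin{proof}
We follow \cite{Ka}. Replace $F$ by the smooth function $(\epsilon^2+u^2)^{p/2}-\epsilon^p$, which lies between $0$ and $F$. Conservation of mass and energy and the Gagliardo--Nirenberg inequality show that the resulting smooth solutions are global and bounded in $H^1$, uniformly in $t$ and $\epsilon$. Take $\chi=\Theta(x-y)$ in the analogues of \eqref{M} and \eqref{E}. Gr\"onwall's inequality in the first, followed by the second, gives
\[
\int_0^T\!\!\int\chi_x(u_x^2+u_{xx}^2)\le C_T\int\chi\bigl(u_0^2+(u_0')^2\bigr),
\]
uniformly in $\epsilon\le1$ and $y$. A subsequence converges locally uniformly to a distributional solution satisfying \eqref{class}. The limit is weakly continuous in $L^2$ and conserves mass, so it is strongly continuous.
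\end{proof}

\section{The linear estimate}\label{s:lin}

Let $\cL_c=-\partial_x^2+c-pQ_c^{p-1}$ and $\|f\|_{L^2_a}=\|e^{ax}f\|_{L^2}$, where $0<a<\sqrt{c/3}$. The potential $pQ_c^{p-1}$ is a multiple of $\operatorname{sech}^2(\frac{p-1}2\sqrt c\,x)$, so it is smooth and exponentially decaying. The next lemma rests on Martel's virial identity \cite{Ma}. We include the proof to cover our range of $p$.

\begin{lemma}\label{spec}
The only eigenvalue of $\partial_x\cL_c$ on $L^2_a$ with nonnegative real part is $0$. Its generalized eigenspace is spanned by $Q_c'$ and $\partial_cQ_c$.
\end{lemma}

\begin{proof}
Scale to $c=1$, and write $\cL=\cL_1$ and $V=pQ^{p-1}$. The kernel is spanned by $Q'$, and $\partial_x\cL\partial_cQ=-Q'$. The chain stops there, since the range of $\partial_x\cL$ is orthogonal to $Q$ while $\ip{\partial_cQ}Q>0$.

Suppose that $(\cL w)'=\lambda w$ with $w\in L^2_a$, $\Re\lambda\ge0$ and $\lambda\ne0$. The equation $\zeta-\zeta^3=\lambda$ has no root with $-1<\Re\zeta<0$. So $w$ decays exponentially at $+\infty$, and at $-\infty$ it equals $\alpha e^{ikx}$ up to an exponentially small error. Here $\alpha=0$ unless $\lambda=i(k+k^3)$ with $k$ real. Put $v=\cL w$, so that $v'=\lambda w$ and $\cL v'=\lambda v$. Then
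\begin{equation}\label{linflux}
\Bigl(\tfrac12|v|^2+\Re(\lambda w\overline{w'})\Bigr)'=(\Re\lambda)\bigl(|w'|^2+(1-V)|w|^2\bigr).
\end{equation}

If $\Re\lambda>0$, this gives $\ip{\cL w}{\bar w}=0$, and we also have $\ip wQ=0$. Since $\cL$ is positive definite on $\{Q,Q'\}^\perp$ for $1<p<5$ \cite{We}, $w$ is a multiple of $Q'$. Hence $w=0$.

If $\Re\lambda=0$, the expression differentiated in \eqref{linflux} vanishes identically. Its limit at $-\infty$ is $\frac12(1+k^2)(1+3k^2)|\alpha|^2$, so $\alpha=0$. Let $\psi=-Q'/Q$, which is bounded with $\psi'>0$. For real $f,g$, integration by parts gives
\[
B(f,g):=-\int\psi\,(f\cL g'+g\cL f')=\int3\psi'f'g'+\bigl((\psi(1-V))'-\psi'''\bigr)fg.
\]
We have $B(Q,g)=\int Q'\cL g'=0$ for every $g$. Therefore $B(f,f)=3\int\psi'Q^2((f/Q)')^2$. On the other hand,
\[
B(\Re v,\Re v)+B(\Im v,\Im v)=-2(\Re\lambda)\int\psi|v|^2=0.
\]
Thus $v$ is a multiple of $Q$. Then $\lambda v=\cL v'=0$, and again $w=0$.
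\end{proof}

Let $\Pi$ be the spectral projection complementary to this generalized eigenspace. By \cite[Theorem 4.2]{PW}, in the form given in \cite[Section 2]{MT}, the conclusion of Lemma \ref{spec} implies that for some $b>0$,
\begin{equation}\label{semi}
\|e^{t\partial_x\cL_c}\Pi f\|_{L^2_a}+t^{1/2}\|e^{t\partial_x\cL_c}\Pi\partial_xf\|_{L^2_a}\lesssim e^{-bt}\|f\|_{L^2_a}.
\end{equation}
The proof of this implication consists of a free resolvent bound, the Fredholm alternative, and the Gearhart--Pr\"uss theorem. It involves the nonlinearity only through the smoothness and exponential decay of the potential.

\begin{corollary}\label{lin}
Suppose that $w\in C([t_0,t_1];L^2_a)$ solves
\[
w_t=\partial_x(\cL_cw+f)+g+\gamma_1(t)Q_c'+\gamma_2(t)\partial_cQ_c.
\]
Then, with a constant independent of the interval,
\[
\int_{t_0}^{t_1}\|w\|_{L^2_a}^2\lesssim\|w(t_0)\|_{L^2_a}^2+\int_{t_0}^{t_1}\|f\|_{L^2_a}^2+\|g\|_{L^2_a}^2+\ip w{Q_c}^2+\ip w{Q_c'}^2.
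\]
\end{corollary}

\begin{proof}
Duhamel's formula, \eqref{semi} and Young's inequality bound $\Pi w$. The function $w-\Pi w$ is a combination of $Q_c'$ and $\partial_cQ_c$, and is determined by its pairings with $Q_c$ and $Q_c'$.
\end{proof}

\section{Bounds for the energy flux}\label{s:flux}

\subsection{A pointwise inequality}
Set $\beta=\frac2{p+1}$ and $m=3-\beta$. Then
\[
2<m<\tfrac73,\qquad 1<m-\beta<\tfrac53,\qquad m-\beta p=1.
\]
For $(u,s,w)\in\R^3$, let $\mathcal D=w^2+F(u)^2+|s|^{2m-2}$. The variables $s$ and $w$ stand for $u_x$ and $u_{xx}$.

\begin{lemma}\label{calib}
There is $\Psi\in C^1(\R^2)$ with $|\Psi(u,s)|\lesssim|s|^m+|s|F(u)$ such that
\begin{equation}\label{point}
3w^2+4F(u)w+F(u)^2+s\,\partial_u\Psi+w\,\partial_s\Psi\gtrsim\mathcal D.
\end{equation}
\end{lemma}

\begin{proof}
We take $\Psi=\sgn(s)|s|^m\varphi(\tau)$ with $\tau=u|s|^{-\beta}$. Write
\[
X=|\tau|^p,\qquad \mu=4X+m\varphi-\beta\tau\varphi',\qquad \Delta=12(X^2+\varphi')-\mu^2.
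\]
For $s\ne0$, the left side of \eqref{point} equals
\[
3\bigl(w+\tfrac16|s|^{m-1}\mu\bigr)^2+\tfrac1{12}|s|^{2m-2}\Delta.
\]
Since $F(u)=|s|^{m-1}X$, it suffices to arrange that $|\mu|\lesssim1+X$ and $\Delta\gtrsim1+X^2$. Consider the continuous function
\[
\varphi(\tau)=-\frac{14}{3m}+
\begin{cases}
3\tau-X,&\tau\le0,\\
2\tau-\frac43\tau^2,&0\le\tau\le1,\\
\frac{16}{15}-\frac25X,&\tau\ge1,\ X\le\frac94,\\
\frac{337}{240}-\frac{11}{20}X,&\tau\ge1,\ X\ge\frac94.
\end{cases}
\]
The bound on $\mu$ is clear. We check $\Delta$ on each piece.

\smallskip
\noindent\textbf{Case} $\tau=-v\le0$. Here $\varphi'=3+pv^{p-1}$ and $\mu=3X-3(m-\beta)v-\frac{14}3$. If $\mu\ge0$, then $\mu\le3X$ and $\Delta\ge3X^2+36$. Otherwise $|\mu|\le\frac{14}3+5v-3X$. For $v\ge1$ we have $v\le X$ and $\varphi'\ge4$, so
\[
\Delta\ge8X^2-\tfrac{56}3X+\tfrac{236}9,
\]
a quadratic with negative discriminant. For $v\le1$ we have $X\ge v^2$ and $\varphi'\ge3+v$, so
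\[
\Delta\ge3v^4+30v^3+3v^2-\tfrac{104}3v+\tfrac{128}9\ge33v^3-\tfrac{104}3v+\tfrac{128}9>\tfrac12.
\]
The last cubic is smallest at $v^2=104/297$.

\smallskip
\noindent\textbf{Case} $0\le\tau\le1$. Here $\tau^2\le X\le\tau$ and $\mu=4X+2\tau+4(1-\beta)\tau(1-\tau)-\frac{14}3$. Hence
\[
4\tau^2+2\tau-\tfrac{14}3\le\mu\le\tfrac43,\qquad 12(X^2+\varphi')\ge12\tau^4-32\tau+24\ge3.
\]
If $\mu\ge0$, then $\Delta\ge1$. Otherwise
\[
\Delta\ge-4\tau^4-16\tau^3+\tfrac{100}3\tau^2-\tfrac{40}3\tau+\tfrac{20}9\ge\tfrac{20}9-\tfrac{20}3\tau(1-\tau)(2-3\tau)\ge\tfrac59,
\]
because $\tau(1-\tau)(2-3\tau)\le\frac14$ on $[0,1]$.

\smallskip
\noindent\textbf{Case} $\tau\ge1$, $X\le\frac94$. For $\tau\ge1$ we have $p\tau^{p-1}\le2\sqrt X$. Thus $\varphi'\ge-\frac25(1+X)$. Also $0\le\mu\le3.6X-2.17$, so
\[
\Delta\ge12X^2-4.8(1+X)-(3.6X-2.17)^2.
\]
The right side is concave, and it exceeds $0.35$ at both $X=1$ and $X=\frac94$.

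\smallskip
\noindent\textbf{Case} $\tau\ge1$, $X\ge\frac94$. Now $\sqrt X\le\frac23X$, so $\varphi'\ge-\frac{11}{15}X$. Also $0\le\mu\le3.45X-1.39$, so
\[
\Delta\ge0.0975X^2+0.791X-1.9321\ge\tfrac1{20}X^2.
\]

\smallskip
For fixed $\tau$ and $\varphi$, the quantity $\Delta$ is concave in $\varphi'$. We can therefore round the three corners of $\varphi$ on small intervals and keep $\Delta\gtrsim1+X^2$. Near $s=0$, for $u\neq0$ of a fixed sign, $\Psi$ is a linear combination of $sF(u)$, $u\sgn(s)|s|^{m-\beta}$ and $\sgn(s)|s|^m$. So $\Psi$ is $C^1$ away from the origin, and by homogeneity also at the origin. Inequality \eqref{point} extends to $s=0$ by continuity.
\end{proof}

\subsection{Monotonicity of the localized energy}

\begin{proposition}\label{flux}
Let $\ell(t)\ge1$ be Lipschitz with $|\dot\ell|\le\ell^{-2}$, and let $\chi=\Theta((x-x_0)/\ell(t))$. There are $c,C>0$, depending only on $p$, such that every solution satisfies
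\[
\frac d{dt}\int\chi e(u)+c\int\chi_xu_{xx}^2\le C\ell^{-8}.
\]
\end{proposition}

\begin{proof}
Let $\alpha=\frac{4p}{p-1}>8$ and $\xi=(x-x_0)/\ell$, and evaluate $\mathcal D$ at $(u,u_x,u_{xx})$. By Lemma \ref{calib},
\[
\mathcal J\ge4c\,\mathcal D-\partial_x\bigl(\Psi(u,u_x)+2F(u)u_x\bigr)
\]
for some $c>0$. Moreover,
\[
|\Psi|+F(u)|u_x|\lesssim\mathcal D^{1-1/\alpha},\qquad u_x^2+|G(u)|\lesssim\mathcal D^{1-2/\alpha}.
\]
We also have $|\chi_{xx}|\le\ell^{-1}\chi_x$ and $|\chi_{xxx}|+|\chi_t|\le\ell^{-2}(1+|\xi|)\chi_x$. So \eqref{E} and Young's inequality give
\[
\frac d{dt}\int\chi e(u)\le\int\chi_x\bigl(-c\,\mathcal D+C\ell^{-\alpha}(1+|\xi|)^{\alpha/2}\bigr).
\]
Finally, $\chi_x\,dx=\Theta'(\xi)\,d\xi$, and $\Theta'$ decays exponentially.
\end{proof}

\section{Reduction of the main theorem}\label{s:red}

From now on, $u$ is a solution with Schwartz data that resolves. Let $\sigma=\frac1{10}\min_jc_j$, or $\sigma=1$ if $N=0$.

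\begin{proposition}\label{solitons}
We have $c_1>\dots>c_N$. There are constants $x_j^0$ such that
\[
r=u-\sum_{j=1}^NQ_{c_j}(x-c_jt-x_j^0)
\]
tends to zero in $L^\infty$ and satisfies, for every $A$,
\begin{equation}\label{rapid}
|r(t,x)|\le C_Ax^{-A}\qquad(t\ge1,\ x\ge2\sigma t).
\end{equation}
\end{proposition}

\begin{proposition}\label{norad}
The remainder $r$ tends to zero in $L^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We use the monotonicity of the mass backwards in time, as in \cite{MM}. Fix $0<\nu<1$ with $\nu^2\le\sigma$. For $y\ge0$, let $\chi=1-\Theta(\nu(x-2\sigma t+y))$. By \eqref{M},
\[
\frac d{dt}\int\chi u^2\ge\int|\chi_x|\bigl(\sigma-2|u|^{p-1}\bigr)u^2.
\]
There is $T_0$ such that the integrand is nonnegative for $t\ge T_0$ and $x\le5\sigma t$. For $x\ge5\sigma t$ we have $|\chi_x|\le e^{-\nu(y+3\sigma t)}$. Proposition \ref{norad} gives $\int\chi u^2\to0$ as $t\to\infty$. Integrating from $t$ to $\infty$, we find
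\[
\int_{x\le2\sigma t-y}u(t)^2\,dx\lesssim e^{-\nu(y+\sigma t)}\qquad(t\ge T_0,\ y\ge0).
\]
Together with \eqref{rapid}, this shows that $\|r\|_{L^1}\to0$, and \eqref{pure} follows.

By \eqref{M}, $\int(1-\Theta(x-\Lambda t+y))u^2$ is nondecreasing in $t$. So the exponential decay at $-\infty$ also holds uniformly on $[0,T_0]$. In particular, $e^{-bx}u_0\in L^2$ for small $b>0$. With \eqref{right}, we see that $u(t)$ is bounded in $L^1$, so \eqref{I} shows that $\int u$ is conserved. Now \eqref{sums} follows from \eqref{pure}.
\end{proof}

\section{The weighted estimate near the solitons}\label{s:sol}

In this section we prove Proposition \ref{solitons}.

\subsection{Modulation}
By \eqref{res} and the implicit function theorem, for $t\ge T_0$ there are $C^1$ parameters $\tilde c_j(t)\to c_j$ and $y_j(t)=x_j(t)+o(1)$ with the following property. Setting
\[
Q_j=Q_{\tilde c_j}(x-y_j),\qquad S=\sum_jQ_j,\qquad z=u-S,
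\]
we have $\|z\|_{L^\infty}\to0$ and $\ip z{Q_j}=\ip z{Q_j'}=0$. Indeed, up to $o(1)$ the Jacobian of these conditions is diagonal, with entries $-\ip{\partial_cQ_j}{Q_j}$ and $\|Q_j'\|_{L^2}^2$. The equation for $z$ is
\begin{equation}\label{zeq}
z_t+\bigl(z_{xx}+F(S+z)-F(S)+I\bigr)_x=-\sum_jM_j,
\end{equation}
where
\[
I=F(S)-\sum_jF(Q_j),\qquad M_j=\dot{\tilde c}_j\,\partial_cQ_j-(\dot y_j-\tilde c_j)Q_j'.
\]

Let $\delta=(p-1)/8$. Fix $0<\nu\le1$ so small that $\nu^2\le\sigma/16$ and $Q_j^\delta\lesssim e^{-4\nu|x-y_j|}$. Define
\[
n_j^2=\int e^{-2\nu|x-y_j|}z^2\,dx,\qquad \iota=\max_{i\ne j}\|Q_iQ_j\|_{L^\infty}^{1/2+\delta},\qquad h=\iota+\sum_jn_j,
\]
with $\iota=0$ if $N\le1$. All these quantities tend to zero.

Note that $|Q_j'|\lesssim Q_j$. Comparing the two largest of the $Q_i$ at each point gives
\begin{gather}
|I|+|I_x|+Q_j|F'(S)-F'(Q_j)|\lesssim\sum_{i\ne l}(Q_iQ_l)^{p/2}\lesssim\iota\sum_ie^{-4\nu|x-y_i|},\label{int1}\\
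\int Q_j\Bigl|I-F'(Q_j)\sum_{i\ne j}Q_i\Bigr|\lesssim\sum_{i\ne l}\int(Q_iQ_l)^{(p+1)/2}\lesssim\iota^2.\label{int2}
\end{gather}
Differentiating the orthogonality conditions, we obtain
\begin{equation}\label{mod}
|\dot{\tilde c}_j|+|\dot y_j-\tilde c_j|\lesssim h.
\end{equation}
In particular $\dot y_j\to c_j$, so $c_1\ge\dots\ge c_N$. We enlarge $T_0$ so that $\dot y_j\ge\sigma$ and $y_j\ge5\sigma t$.

\subsection{Local decay}
Let $\varpi$ be as in \eqref{varpi}. Let $\Omega$ be either $\varpi(x-\sigma t)$ or $\varpi(x-\sigma t)\Theta(\nu(x-y_j-D))$, where $D\ge1$. In both cases
\[
0<\Omega_x\le2\nu\Omega,\qquad |\Omega_{xxx}|\le4\nu^2\Omega_x,\qquad \Omega_t\le-\sigma\Omega_x.
\]
We claim that, after enlarging $T_0$,
\begin{equation}\label{kato}
\frac d{dt}\int\Omega z^2+\int\Omega_x\Bigl(3z_x^2+\frac\sigma2z^2\Bigr)\le C\sum_i\Omega(t,y_i)\,n_ih,
\end{equation}
with $C$ independent of $D$ and $T$.

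To see this, multiply \eqref{zeq} by $2\Omega z$, which is justified as for \eqref{M}, and use
\begin{align*}
z_x\bigl(F(S+z)-F(S)\bigr)={}&\partial_x\bigl(G(S+z)-G(S)-F(S)z\bigr)\\
&-S_x\bigl(F(S+z)-F(S)-F'(S)z\bigr).
\end{align*}
By \eqref{elem}, the nonlinear terms are at most $C\int\Omega_x|z|^{p+1}+C\int\Omega S^{p-1}z^2$. The first is absorbed because $\|z\|_{L^\infty}\to0$. For the second, and for the terms containing $I_x$ and $M_i$, use $\Omega(t,x)\le\Omega(t,y_i)e^{2\nu|x-y_i|}$ with \eqref{int1} and \eqref{mod}. This proves \eqref{kato}.

\begin{lemma}\label{local}
Let $A\ge0$ and $\omega(t)=\min(t,T)^A$. Uniformly in $T\ge1$ and $T_1\ge T_0$,
\[
\int_{T_0}^{T_1}\omega h^2\,dt\le C_A\Bigl(1+\int_{T_0}^{T_1}\omega\iota^2\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\mathcal N_j=\int_{T_0}^{T_1}\omega n_j^2$, $\mathcal N=\sum_j\mathcal N_j$, and $\mathcal S=1+\int_{T_0}^{T_1}\omega\iota^2$. Fix $j$ and $D\ge1$, and let
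\[
d(t)^2=\int_{x\ge y_j+D}e^{-\nu(x-y_j-D)}(z^2+z_x^2)\,dx.
\]
Below, $C$ is independent of $D$, while $C_D$ may depend on it.

Apply \eqref{kato} with the second choice of $\Omega$. The initial value is bounded by \eqref{right}. We have $\Omega(t,y_i)\lesssim\omega$ for $i<j$, and $\Omega(t,y_i)\lesssim e^{-\nu D}\omega$ for $i\ge j$. Therefore
\begin{equation}\label{incoming}
\int_{T_0}^{T_1}\omega d^2\le Ce^{-\nu D}\mathcal N+C_D\Bigl(\sum_{i<j}\mathcal N_i+\mathcal S\Bigr).
\end{equation}

Next let $a=\nu/4$ and $c=c_j$. Let $\kappa(\xi)$ be a translate of a fixed smooth cutoff, equal to $1$ for $\xi\le D$ and to $0$ for $\xi\ge D+1$. Set
\[
w(t,\xi)=\omega^{1/2}\kappa(\xi)\,z(t,y_j+\xi).
\]
In the variable $\xi=x-y_j$, equation \eqref{zeq} reads
\[
z_t=\partial_\xi(\cL_cz+V_1z)-I_\xi-\sum_iM_i,
\]
and \eqref{elem} gives $|V_1|\le o(1)+C\sum_{i>j}Q_i^{p-1}$ on the support of $\kappa$. Here $o(1)$ refers to $t\to\infty$ with $D$ fixed. We apply Corollary \ref{lin} to $w$. The terms on its right side have the following sizes.
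\begin{itemize}
\item The commutators with $\kappa$ contribute $O(e^{aD}\omega^{1/2}d)$ to $f$ and $g$, since $[\partial_\xi^3,\kappa]z=3\partial_\xi(\kappa'z_\xi)+\kappa'''z$.
\item The terms $V_1w$ and $\dot\omega w/(2\omega)$ are $o(\|w\|_{L^2_a}+\omega^{1/2}h)$, because $e^{a(y_i-y_j)}\to0$ for $i>j$.
\item By \eqref{int1}, the term $\omega^{1/2}\kappa I_\xi$ is at most $C_D\omega^{1/2}\iota$.
\item For $i\ne j$ we have $\|\kappa M_i\|_{L^2_a}=o(h)$. The function $\kappa M_j$ lies within $(Ce^{-\nu D}+o(1))h$ of the span of $Q_c'$ and $\partial_cQ_c$.
\item By orthogonality, $|\ip w{Q_c}|+|\ip w{Q_c'}|\le(Ce^{-\nu D}+o(1))\omega^{1/2}n_j$.
\end{itemize}
Start at a time $t_0(D)$ after which the $o(1)$ factors are below $e^{-\nu D}$. Earlier times contribute at most $C_D$. For large $D$, the term containing $\|w\|_{L^2_a}$ is absorbed. Since $\omega n_j^2\le\|w\|_{L^2_a}^2+\omega d^2$, we get
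\[
\mathcal N_j\le Ce^{\nu D/2}\int_{T_0}^{T_1}\omega d^2+Ce^{-2\nu D}\mathcal N+C_D\mathcal S.
\]

Combine this with \eqref{incoming} and take $D$ large. For every $\eta>0$,
\[
\mathcal N_j\le\eta\mathcal N+C_\eta\Bigl(\sum_{i<j}\mathcal N_i+\mathcal S\Bigr).
\]
Induction on $j$ gives $\mathcal N_j\le\eta\mathcal N+C_\eta'\mathcal S$ for every $\eta>0$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{The speeds are distinct}

Pair \eqref{zeq} with $Q_j$ and use $\frac d{dt}\ip z{Q_j}=0$ and $\cL_{\tilde c_j}Q_{\tilde c_j}'=0$. This gives
\[
\sum_i\ip{M_i}{Q_j}=\ip I{Q_j'}+\ip{F(S+z)-F(S)-F'(Q_j)z}{Q_j'}+\ip z{M_j}.
\]
By \eqref{elem}, \eqref{int1} and \eqref{mod}, the last two terms are $O(h^2)$, and so are the terms with $i\ne j$ on the left. Let $g_{ji}=-\ip{F(Q_j)}{Q_i'}$. Using \eqref{int2} and $F(Q_j)=\tilde c_jQ_j-Q_j''$, we find
\[
\frac12\frac d{dt}\|Q_j\|_{L^2}^2=\sum_{i\ne j}g_{ji}+O(h^2),\qquad \frac d{dt}\ip{Q_i}{Q_j}=-g_{ij}-g_{ji}+O(h^2)\quad(i\neq j).
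\]
For $0\le k\le N$, the quantity $P_k=\frac12\|\sum_{j\le k}Q_j\|_{L^2}^2$ therefore satisfies
\[
\dot P_k=\sum_{j\le k<i}g_{ji}+O(h^2).
\]

Let $j<i$. If $c_j>c_i$, then $g_{ji}$ and $\|Q_iQ_j\|_{L^\infty}$ are $O(e^{-bt})$ for some $b>0$. If $c_j=c_i$, then the exponential tail of $Q'$ and dominated convergence (using $p>1$) show that $g_{ji}$ is positive and comparable to $e^{-\sqrt{\tilde c_i}(y_j-y_i)}$.

Let $\rho$ be the sum of $g_{ji}$ over the pairs $j<i$ with $c_j=c_i$, and let $\rho_k$ be the part of this sum with $j\le k<i$. Let $\mathcal K=\{k:1\le k<N,\ c_k=c_{k+1}\}$. Then
\begin{equation}\label{Pk}
\dot P_k=\rho_k+O(h^2+e^{-bt}),\qquad \iota^2=o(\rho)+O(e^{-bt}).
\end{equation}
Also $0\le\rho_k\le\rho\le\sum_l\rho_l$, and $\rho_k=0$ for $k\notin\mathcal K$. Since the $P_k$ are bounded, \eqref{Pk} and Lemma \ref{local} with $A=0$ give
\begin{equation}\label{fin}
\int_{T_0}^\infty(\rho+h^2)\,dt<\infty.
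\end{equation}

Define
\[
J_k=\int_t^\infty\rho_k,\qquad J=\int_t^\infty\rho,\qquad H=h+e^{-bt}+\int_t^\infty h^2,
\]
and let $B_k(T)=\int_{T_0}^TJ_k$ and $B(T)=\int_{T_0}^TJ$. Since $\ip{Q_i}{Q_j}=O(\iota)$ for $i\ne j$, integrating \eqref{Pk} gives
\[
\frac12\sum_{j\le k}\bigl(\|Q_{\tilde c_j}\|_{L^2}^2-\|Q_{c_j}\|_{L^2}^2\bigr)=-J_k+O(H).
\]
Let $\lambda_j>0$ be the derivative of $\frac12\|Q_c\|_{L^2}^2$ at $c=c_j$, and put $Y_k=\sum_{j\le k}\lambda_j(y_j-c_jt)$. The last display shows that $|\tilde c_j-c_j|\lesssim J+H$. Then, by \eqref{mod},
\[
\dot Y_k=-J_k+o(J)+O(H).
\]

Let $W(T)=\int_{T_0}^\infty\min(t,T)h^2\,dt$. By Lemma \ref{local} with $A=1$ and \eqref{Pk}, we have $W\le C_\eta+\eta B$ for every $\eta>0$. By Cauchy--Schwarz, $\int_{T_0}^TH\lesssim1+W+(W\log T)^{1/2}$. Hence
\begin{equation}\label{Yk}
Y_k(T)=-B_k(T)+o\bigl(B(T)+\log T\bigr).
\end{equation}

For $k\in\mathcal K$ we have
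\begin{equation}\label{concave}
2Y_k-Y_{k-1}-Y_{k+1}=\lambda_k(y_k-y_{k+1})>0.
\end{equation}
So $\min_kY_k$ is attained outside $\mathcal K$, where $B_k=0$. By \eqref{Yk}, every $B_k$ is therefore $o(B+\log T)$. Summing over $k$ gives $B=o(\log T)$, and so $Y_k=o(\log T)$ for all $k$.

If some $k$ belonged to $\mathcal K$, then \eqref{concave} would give $y_k-y_{k+1}=o(\log t)$. We would have $\rho\ge1/t$ for large $t$, contradicting \eqref{fin}. Thus $c_1>\dots>c_N$.

\subsection{Rapid convergence}
We now know that $\iota$ decays exponentially. Letting $T,T_1\to\infty$ in Lemma \ref{local} gives $\int_{T_0}^\infty t^Ah^2<\infty$ for every $A$. By \eqref{mod},
\[
\tilde c_j=c_j+O(t^{-A}),\qquad y_j=c_jt+x_j^0+O(t^{-A})
\]
for every $A$. Next, \eqref{kato} with $\Omega=\varpi(x-\sigma t)$ and $T\to\infty$ shows that $\int(x-\sigma t)_+^Az^2$ is bounded. So $\int_{x\ge2\sigma t}x^Ar^2$ is bounded for $t\ge1$, where we use \eqref{right} for $t\le T_0$. Finally,
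\[
r(t,x)^2\le2\|r\|_{L^2(x,\infty)}\|r_x\|_{L^2}
\]
gives \eqref{rapid}. This proves Proposition \ref{solitons}.

\section{The bounds for the radiation}\label{s:rad}

It remains to prove Proposition \ref{norad}. In this section $Q_j=Q_{c_j}(x-c_jt-x_j^0)$ and $S=\sum_jQ_j$, so that $u=S+r$. Call a function \emph{negligible} if it is $O((t+|x|)^{-A})$ on $t\ge1$ for every $A$. By \eqref{rapid}, $Sr$ is negligible, and so is $Q_iQ_j$ for $i\ne j$. By \eqref{elem},
\[
r_t+\bigl(r_{xx}+F(r)+\mathcal R\bigr)_x=0,\qquad \mathcal R=F(u)-F(r)-\sum_jF(Q_j)\ \text{ negligible}.
\]
Thus \eqref{I} and \eqref{M} hold for $r$ with the additional terms $\int\chi_x\mathcal R$ and $2\int(\chi r)_x\mathcal R$. For the weights used below, these are $O(t^{-A})$.

\subsection{Confinement}

\begin{lemma}\label{confine}
As $T\to\infty$,
\[
\sup_{T\le t\le T^2}\int_{3\sigma T}^\infty|r(t,x)|\,dx\to0.
\]
\end{lemma}

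\begin{proof}
Let $L=T^{2/3}$, $\ell(t)=\max(L,t^{1/3})$, and $\chi=\Theta((x-3\sigma T)/\ell(t))$. For $t\ge T$ and $x\ge5\sigma t$, we have $1-\chi\le e^{-2\sigma t^{1/3}}$. Expand $e(S+r)$ and integrate by parts in the term $\chi S_xr_x$. This gives
\[
\int\chi e(u)=\sum_jE(Q_{c_j})+\int\chi e(r)+O(t^{-A})\qquad(t\ge T),
\]
uniformly in $T$. Also $\int\chi e(r)\ge-\|r\|_{L^\infty}^{p-1}\|r\|_{L^2}^2$, and this lower bound tends to zero as $t\to\infty$. Integrate Proposition \ref{flux} from $t$ to $\infty$. Since $\int_T^\infty\ell^{-8}\lesssim L^{-5}$, we obtain
\begin{equation}\label{epos}
\int\chi e(r)\ge-CL^{-5}\qquad(t\ge T).
\end{equation}

On $[T,T^2]$ we have $\ell=L$, and $\chi=\Phi'$ with
\[
\Phi(x)=L\log\bigl(1+e^{(x-3\sigma T)/L}\bigr).
\]
Note that $|\Phi'''|\le L^{-3}\Phi$ and $2pG(r)-3r_x^2\le-2p\,e(r)$. So \eqref{M} and \eqref{epos} give
\[
\frac d{dt}\int\Phi r^2\le L^{-3}\int\Phi r^2+CL^{-5}.
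\]
At $t=T$, the integral is $O(T^{-A})$ by \eqref{rapid}. Since $T^2=L^3$, Gr\"onwall's inequality yields $\int\Phi r^2\lesssim L^{-2}$ on $[T,T^2]$.

For $x\ge3\sigma T$ we have $\Phi\gtrsim L+x-3\sigma T$. By Cauchy--Schwarz,
\[
\int_{3\sigma T}^{2\sigma T^2}|r|\,dx\lesssim L^{-1}(\log T)^{1/2}.
\]
The region $x\ge2\sigma T^2$ is covered by \eqref{rapid}.
\end{proof}

\subsection{The flux of area}
Fix $K\ge1+3\sigma$. For large $T$, set
\[
R=KT,\qquad \chi(x)=\Theta(x/R),\qquad \theta=\chi'.
\]
Then $\int\theta=1$ and $|\theta''|\le R^{-2}\theta$. Moreover, $\chi\le4R\theta$ on $x\le R$.

\begin{lemma}\label{area}
The integral $\int_T^{T^2/2}\int\theta|r|^p\,dx\,dt$ remains bounded as $T\to\infty$.
\end{lemma}

\begin{proof}
Since $p<2$, Young's inequality gives $R^{-2}|v|\le\frac12|v|^p+CR^{-4}$ for real $v$. So \eqref{I} for $u$ on $[0,T]$ shows that $\int\chi u(T)\ge-\|u_0\|_{L^1}-1$. As $\int S$ is constant, we have $\int\chi r(T)\ge-C$.

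Let $Z(t)=\int_T^t\int\theta|r|^p$. In the same way, \eqref{I} for $r$ gives
\[
\int\chi r(t)\ge\tfrac12Z(t)-C\qquad(T\le t\le T^2).
\]
On the other hand, Lemma \ref{confine} and H\"older's inequality give
\[
\int\chi r\le4R\int\theta|r|+1\le4R\,\dot Z^{1/p}+1.
\]
Thus $Z\le C_0+8R\,\dot Z^{1/p}$ on $[T,T^2]$, with $C_0\ge1$ independent of $T$.

Suppose that $Z(T^2/2)\ge2C_0$. Then $\dot Z\ge(Z/16R)^p$ on $[T^2/2,T^2]$, and $Z$ becomes infinite within a time $O(R^p)=o(T^2)$. This is impossible for large $T$.
\end{proof}

\subsection{The flux of mass}\label{s:end}
By conservation of mass, $\|r(t)\|_{L^2}^2$ converges to
\[
m_0=\int u_0^2-\sum_j\int Q_{c_j}^2\ge0.
\]
We must show that $m_0=0$. Below, $o(1)$ refers to $T\to\infty$ with $K$ fixed, and $\iint$ denotes the integral over $[T,T^2/2]\times\R$.

Since $p<2$, Lemma \ref{area} gives
\begin{equation}\label{small}
\iint\theta r^2\le\sup_{t\ge T}\|r(t)\|_{L^\infty}^{2-p}\iint\theta|r|^p=o(1).
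\end{equation}
Proposition \ref{flux} with $\ell=R$ shows that $\iint\theta u_{xx}^2=O(1)$. We also have $\iint\theta S_{xx}^2=O(1)$, because the solitons have positive speeds and $\int\theta=1$. So $\iint\theta r_{xx}^2=O(1)$, and
\[
\iint\theta r_x^2=\iint\bigl(\tfrac12\theta''r^2-\theta rr_{xx}\bigr)=o(1).
\]
By \eqref{M} for $r$, the quantity $\int\chi r^2$ therefore varies by $o(1)$ on $[T,T^2/2]$.

By Lemma \ref{confine}, on this interval
\[
\int\chi r^2\le4R\int\theta r^2+o(1).
\]
Since $R=o(T^2)$, \eqref{small} shows that the time average of the right side is $o(1)$. We conclude that
\begin{equation}\label{zero}
\int\chi\,r(T)^2\,dx=o(1).
\end{equation}

Finally, $\theta\le1/R$ and $u$ is bounded in $H^1$. So \eqref{M} for $u$ on $[0,T]$ gives
\[
\int\chi\,u(T)^2=\tfrac12\int u_0^2+O(K^{-1})+o(1),
\]
with a constant independent of $K$. Similarly,
\[
\int\chi\,S(T)^2=\sum_j\Theta(c_j/K)\int Q_{c_j}^2+o(1)=\tfrac12\sum_j\int Q_{c_j}^2+O(K^{-1})+o(1).
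\]
Subtracting, and using that $Sr$ is negligible, we get $\int\chi\,r(T)^2=\frac12m_0+O(K^{-1})+o(1)$. By \eqref{zero}, $m_0=O(K^{-1})$. Since $K$ can be taken arbitrarily large, $m_0=0$. This proves Proposition \ref{norad} and completes the proof of Theorem \ref{main}.

\end{document}
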